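\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\Bord}[1]{\mathbf{Bord}_{1,2,3}^{\mathrm{#1}}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Vect}{2\mathbf{Vect}_k}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ol}{\overline}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
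\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\title[Once-extended 3D TQFTs via surgery]{A surgery proof that once-extended 3D TQFTs are Reshetikhin--Turaev theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Reshetikhin--Turaev TQFT extends to circles and that every once-extended 3-dimensional TQFT arises in this way. The classification by modular tensor categories follows. The proof uses no finite presentation of the bordism bicategory and no generators for mapping class groups. Instead, we read off a ribbon category from embeddings of handlebodies in a ball, and recover the rest of the theory by surgery.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reshetikhin and Turaev \cite{RT91,Tur94}, following Witten \cite{Wit89}, built a 3-dimensional topological quantum field theory (TQFT) from a modular tensor category $\CC$ and a square root $\DD$ of its global dimension. There is a converse for \emph{once-extended} theories, which also assign a linear category to the circle. Such a theory is a \emph{representation} of a bordism bicategory, that is, a symmetric monoidal functor from it to the bicategory $\Vect$ of Cauchy-complete linear categories.

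Bartlett, Douglas, Schommer-Pries and Vicary \cite{BDSV15} classified these representations, assuming a finite presentation of the bordism bicategory. Lim \cite{Lim26b} removed the assumption and showed that every representation is a Reshetikhin--Turaev theory. This paper gives a new proof of these results. The first concerns existence.

\begin{thmA}[Theorem \ref{thm:exist}]\label{A}
The Reshetikhin--Turaev TQFT of $(\CC,\DD)$ extends to a representation $RT_{\CC,\DD}$ of the signature bordism bicategory. It is given on 2-morphisms by the explicit formula \eqref{eq:def}.
\end{thmA}

For $t\ge1$, let $\BB^t$ be the bordism bicategory in which the signature weight varies in steps of $2/t$. Let $\BB^t_c$ be its variant with one weight for each connected component. Both are defined in \textsection\ref{ss:bord}.

\begin{thmA}[Theorems \ref{thm:comp} and \ref{thm:global}]\label{B}
Every representation of $\BB^t_c$, $\BB^t$ or $\Bord{or}$ is equivalent to a Reshetikhin--Turaev theory. More precisely, the construction gives the following bijections of equivalence classes.
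\begin{enumerate}
\item Representations of $\BB^t_c$ correspond to finite direct sums of modular tensor categories, with a $t^{\mathrm{th}}$ root of the anomaly of each summand.
\item Representations of $\BB^t$ correspond to pairs $(\CC,r)$, where $r\in k^\times$ and $\CC$ is a finite direct sum of modular tensor categories of anomaly $r^t$.
\item Representations of $\Bord{or}$ correspond to finite direct sums of modular tensor categories of anomaly $1$.
\end{enumerate}
In each case the theory is independent of the square roots $\DD$ used to construct it.
\end{thmA}

\begin{rk}
The half-signature, signature and $p_1$ bicategories of \cite{Lim26b} are $\BB^1$, $\BB^2$ and $\BB^6$. Its componentwise half-signature and signature bicategories are $\BB^1_c$ and $\BB^2_c$. So Theorems \ref{A} and \ref{B} contain all four theorems in the introduction of that paper. The case $\BB^6_c$ gives the $p_1$ classification in the form stated in \cite[Theorem 4]{BDSV15}, with one root for each summand. In (2), the scalar $r$ is unconstrained when the sum is empty.
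\end{rk}

\subsection{Constructing the extended theory}

Tsumura \cite{Tsu13} extended the Reshetikhin--Turaev formula to connected surfaces with boundary. De Renzi \cite{DR17} obtained a full extension from the universal construction of \cite{BHMV95}. Lim \cite{Lim26b} gave a direct formula for all surfaces. He proved its functoriality by contracting graphs along spanning trees, drawing Kirby diagrams for composites and computing their signatures.

We keep Lim's functor and change the proof. Its normalising factors are exactly the values of the closed 3-manifold invariant on identity bordisms, so they never need to be tracked. Horizontal composition then follows by cutting along spheres, as in \cite{BHMV95}. Vertical composition follows by removing the handles of a bounding 4-manifold one at a time. These handle moves are borrowed from the skein description of the Crane--Yetter theory \cite{Wlk06,CGHP23,Hai25}.

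\subsection{Classifying once-extended theories}

Both earlier approaches pass through a finitely presented bicategory, whose representations are classified in \cite{BDSV15,Lim26a} with the help of \cite{BDSV14}. The original approach then needs Cerf theory to identify that bicategory with the bordism bicategory. Lim instead shows that the generators generate, using Dehn twists and Morse theory, and compares his functor with that of \cite{BDSV15} on each generator.

We use none of these steps. Given a representation $Z$, we argue as follows.
\begin{enumerate}
\item The values of $Z$ on marked spheres are the morphism spaces of a ribbon category. The exterior of a ribbon graph in a ball acts by evaluating the graph.
\item The exterior of the Hopf link is a cylinder, which forces modularity. Three further surgeries determine $Z$ on a solid torus and on a ball.
\item By the Lickorish--Wallace theorem, this determines $Z$ on all 2-morphisms with empty target. Duality gives the remaining ones.
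\end{enumerate}

Several of these ideas have precedents. Step (1) is a geometric counterpart of the internal string diagrams of \cite{BDSV15}, where rigidity was first derived from non-invertible bordisms. Morphism spaces are defined from spheres or balls in \cite[Chapter V]{Tur94} and \cite{MW12}. Computing a TQFT by surgery goes back to \cite{Wit89}, and recovering one from closed manifolds appears in \cite[Chapter III]{Tur94}. A related uniqueness theorem of Ha\"ioun \cite{Hai24} assumes that two theories already agree on all diffeomorphisms of surfaces.

\subsection{Overview of this paper}

In \textsection\ref{s:bicat} we fix models for the bicategories and write representations as matrices. We define $RT_{\CC,\DD}$ in \textsection\ref{s:def} and prove Theorem \ref{A} in \textsection\ref{s:fun}. Theorem \ref{B} is proved in \textsection\ref{s:class}.

\subsection{Notations and conventions}

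The field $k$ is algebraically closed, of any characteristic. Manifolds are smooth, compact and oriented. A modular tensor category is a finite semisimple ribbon category with simple unit and invertible $S$-matrix.

From \cite{Lim26a,Lim26b} we take only the definitions of the bordism bicategories. From quantum topology we assume the classical facts listed in \textsection\ref{ss:inv}, which \cite{Lim26b} also assumes. We further use handle decompositions, Novikov additivity of the signature, coherence theorems, and the Lickorish--Wallace theorem \cite{Lic62}: every closed connected 3-manifold is obtained by surgery on a framed link in $S^3$.

\section{The bordism bicategories and their representations}\label{s:bicat}

\subsection{Networks and weights}\label{ss:bord}

The \emph{box} $B_{l,m}$ is a cube with a row of $l$ parametrised discs on its bottom face and a row of $m$ on its top face. A \emph{tube} is a copy of $D^2\times[0,1]$.

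\begin{defn}
A \emph{network} $G\colon l\to m$ is a formal composite of disjoint unions of boxes, tubes and permutations of tubes. It is \emph{closed} if $l=m=0$. We write $I_m$ for the identity network of $m$ tubes, and $\emptyset=I_0$.
\end{defn}

Gluing the pieces of $G$ gives a disjoint union of handlebodies $H_G$ with $l+m$ marked discs. Deleting these discs from $\partial H_G$ leaves a bordism $\Sigma_G$ from $l$ circles to $m$ circles. Every 2-dimensional bordism has this form.

The manifold $H_G$ is a thickening of a ribbon graph $\Gamma_G$, which has one coupon in each box and all edges directed upwards. An edge is \emph{internal} if both its ends lie on coupons. An \emph{isomorphism of networks} is an isomorphism of these graphs which preserves the ordered inputs and outputs of each coupon and of the whole graph.

Let $M$ be a bordism with corners from $\Sigma_G$ to $\Sigma_{G'}$. Gluing in $H_G$, $-H_{G'}$ and a tube along each vertical annulus gives a closed 3-manifold $\ol M$.

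\begin{defn}
The \emph{signature bordism bicategory} has the natural numbers as objects and networks as 1-morphisms. A 2-morphism $G\Rightarrow G'$ is a bordism $M$ as above, up to diffeomorphism relative to the boundary, with a \emph{weight} $n\in\ZZ$. Weights add under disjoint union and horizontal composition $\star$.

For the vertical composite of $(M,n)\colon G\Rightarrow G'$ and $(M',n')\colon G'\Rightarrow G''$, choose 4-manifolds $W,W'$ with boundaries $\ol M,\ol{M'}$ and signatures $n,n'$. The composite has weight
\begin{equation}\label{eq:weight}
\sigma(W\cup_{H_{G'}}W')=n+n'+c(M,M').
\end{equation}
Here the correction $c(M,M')$ depends only on $M$ and $M'$ \cite{Wal69}.
\end{defn}

This is the model of \cite[\textsection2.1]{Lim26b}, except that only the pants, copants, cup and cap are used as boxes there. Every network is isomorphic, as a 1-morphism, to one built from those four. So the two models are equivalent.

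Put $\mu(M)=b_0(\ol M)+b_1(\ol M)+b_0(H_{G'})+b_1(H_{G'})$. The 2-morphisms with $n\equiv\mu(M)\pmod 2$ form the half-signature bicategory of \cite{Lim26a}.

\begin{defn}
The bicategory $\BB^t$ is defined in the same way, with weights $n\in\mu(M)+\frac2t\ZZ$ composed by the right-hand side of \eqref{eq:weight}. In $\BB^t_c$, each component of $M$ carries such a weight, and the composition rules are applied to each component of a composite. Forgetting weights gives $\Bord{or}$.
\end{defn}

Summing weights defines a functor $\BB^t_c\to\BB^t$. We often omit weights from the notation.

\subsection{Embeddings}

Let $G,G'\colon l\to m$. An \emph{embedding} $\iota\colon G\into G'$ is an embedding of the ribbon graph $\Gamma_G$ in $H_{G'}$ which agrees with $\Gamma_{G'}$ at the marked discs. Its image thickens to a thin copy of $H_G$. The exterior of this copy is a bordism with corners $M_\iota$, whose vertical boundary is what remains of the marked discs.

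We have $\ol{M_\iota}=\partial(H_{G'}\times[0,1])$, so $\mu$ is even on each component. We give each component weight $0$, the signature of this 4-manifold, and so regard $\iota$ as a 2-morphism. Three properties will be used throughout.
\begin{itemize}
\item Isotopic embeddings are equal as 2-morphisms, by isotopy extension.
\item Composition, gluing and disjoint union of embeddings agree with $\circ$, $\star$ and $\sqcup$. The weight in \eqref{eq:weight} stays $0$ because $W$ is a collar.
\item An embedding obtained by shrinking a diffeomorphism $H_G\cong H_{G'}$ is invertible, because its exterior is a cylinder. Isomorphisms of networks are examples.
\end{itemize}

\subsection{Representations in matrix form}

The circle is dualisable, so the following lemma applies to its image under any representation.

\begin{lem}[{\cite{Til98}; see also \cite[Appendix A]{BDSV15}}]\label{lem:ss}
A dualisable object of $\Vect$ is a finite semisimple category.
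\end{lem}
\begin{proof}
The coevaluation is a retract of an object $P\boxtimes Q$. So the identity functor is a retract of $X\mapsto E(X)\otimes P$, where $E(X)=\ev(Q\boxtimes X)$ is a finite-dimensional vector space. Hence the category is that of finitely generated projective modules over $R=\End(P)$, and the bimodule $R$ is a retract of $E(P)\otimes R$.

The retraction has the form $v\otimes x\mapsto\pi(v)x$ with $\pi$ left $R$-linear. It therefore factors through the multiplication $R\otimes R\to R$, which thus splits as a bimodule map. So $R$ is separable, and hence a finite product of matrix algebras.
\end{proof}

Let $\XX$ be a finite set of \emph{colours}. Suppose given a finite-dimensional space $V_\bi^\bj$ for each pair of words $\bi,\bj$ in $\XX$. For a network $G$, put
\begin{equation}\label{eq:V}
V(G)_\bi^\bj=\bigoplus_K\ \bigotimes_{\text{boxes }b}V_{K(\text{inputs of }b)}^{K(\text{outputs of }b)},
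\end{equation}
where $K$ runs over the colourings of the edges of $\Gamma_G$ which read $\bi$ at the bottom and $\bj$ at the top. Composition of networks corresponds to multiplication of these matrices of vector spaces. Disjoint union corresponds to their tensor product.

\begin{defn}
A \emph{representation in matrix form} consists of such data $(\XX,V)$ and linear maps $Z(M)\colon V(G)_\bi^\bj\to V(G')_\bi^\bj$ for all $M\colon G\Rightarrow G'$ and all $\bi,\bj$, such that:
\begin{itemize}
\item[(Z1)] $Z$ preserves vertical composition;
\item[(Z2)] $Z$ sends $\star$ to the matrix product and $\sqcup$ to the tensor product;
\item[(Z3)] an isomorphism of networks acts by the induced reordering in \eqref{eq:V}.
\end{itemize}
An \emph{isomorphism} between two of these is a bijection of colours, together with isomorphisms of the spaces $V_\bi^\bj$ which intertwine all the maps $Z(M)$.
\end{defn}

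Equivalence classes of representations are the same as isomorphism classes of representations in matrix form. Indeed, given $Z$, Lemma \ref{lem:ss} lets us take $\XX$ to be the simple objects of $Z(S^1)$, and $V_\bi^\bj$ to be the matrix entries of the functors $Z(B_{l,m})$. The structure isomorphisms of $Z$ then identify the matrix of $Z(G)$ with \eqref{eq:V}.

The coherence of this identification is formal. By \cite[Theorem 2.78]{SP14}, symmetric monoidal functors out of a presented bicategory may be replaced by strict ones, and both these and their transformations are specified on generators. We apply this to the tautological presentation, with one object, the boxes, all 2-morphisms and all relations. Conditions (Z1)--(Z3) express strictness, since the composites of structural 2-morphisms are exactly the isomorphisms of networks \cite[Chapter 2]{JS91}.

From now on, all representations are in matrix form.

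\section{The extended Reshetikhin--Turaev construction}\label{s:def}

\subsection{Invariants of ribbon graphs}\label{ss:inv}

For a ribbon category $\CC$, a $\CC$-coloured ribbon graph $\Gamma$ in a box has an isotopy invariant $F(\Gamma)$, which is a morphism of $\CC$ \cite{RT90}. The invariant $F$ sends coupons to their labels, crossings to braidings and full twists to twists. It sends stacking to composition and juxtaposition to $\otimes$. A \emph{skein move} replaces the part of a graph inside a ball by a linear combination of graphs with the same value of $F$.

Now let $\CC$ be modular. Let $\XX\ni\one$ represent its simple objects, with dimensions $d_i$ and twists $\theta_i$. Put
\[
D=\sum_i d_i^2,\qquad p_\pm=\sum_i\theta_i^{\pm1}d_i^2,\qquad \Omega=\sum_i d_i\cdot i .
\]
We use the following facts from \cite[\textsection2.4, \textsection3.1]{BK01}.
\begin{itemize}
\item We have $d_i\ne0$ and $p_+p_-=D\ne0$.
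\item (\emph{Fusion.}) By semisimplicity, a skein move replaces the strands crossing a disc by single strands, of a prescribed direction, with colours in $\XX$.
\item (\emph{Killing.}) A $0$-framed $\Omega$-coloured circle around two antiparallel strands $i,j\in\XX$ equals $\delta_{ij}D/d_i$ times a cap followed by a cup. In particular, $\sum_jS_{ij}d_j=0$ for $i\ne\one$.
\end{itemize}
Fix $\DD$ with $\DD^2=D$ and put $\kappa=\DD/p_-$. Then $\kappa^2$ is the \emph{anomaly} $p_+/p_-$.

\begin{thm}[{\cite{RT91}, \cite[\textsection II.2]{Tur94}}]
Let $Y$ be obtained by surgery on a framed link $L\subset S^3$ with $s$ components and signature $\sigma(L)$. Let $\Gamma$ be a coloured ribbon graph disjoint from $L$. Then
\[
\tau(Y,\Gamma)=\kappa^{-\sigma(L)}\DD^{-s-1}F(\Gamma\cup L_\Omega)
\]
depends only on the pair $(Y,\Gamma)$. Here $L_\Omega$ is $L$ with each component coloured by $\Omega$.
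\end{thm}

We extend $\tau$ multiplicatively to disconnected manifolds. It is invariant under skein moves. For a 4-manifold $W$ and a graph $\Gamma\subset\partial W$, put
\[
\tau_W(\Gamma)=\kappa^{\sigma(W)}\tau(\partial W,\Gamma).
\]

\begin{lem}\label{lem:cut}
Suppose $\Gamma$ crosses an embedded sphere in $Y$ exactly twice, in opposite directions, with colours $i,j\in\XX$. If $i\ne j$, then $\tau(Y,\Gamma)=0$. If $i=j$, then
\[
\tau(Y,\Gamma)=\frac{\DD}{d_i}\,\tau(Y',\Gamma').
\]
Here $(Y',\Gamma')$ is obtained by cutting along the sphere, capping one side with a ball containing an unknotted ribbon, and capping the other side with its mirror image.
\end{lem}
\begin{proof}
We may assume $Y$ connected. If the sphere separates, then $(Y,\Gamma)$ has a surgery diagram made of two parts joined by the two strands. Each part is a morphism between $i$ and $j$, hence zero or a scalar. So $F$ of the diagram is $\delta_{ij}/d_i$ times the product of the values of the two closures. The extra component of $Y'$ accounts for the factor $\DD$.

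If the sphere does not separate, take a surgery diagram for $Y'$ in which the two capping balls face each other. Joining the strands across the gap and encircling them by a $0$-framed unknot gives a diagram for $(Y,\Gamma)$. The signature is unchanged. By killing, the new component contributes $\DD^{-1}\cdot\delta_{ij}D/d_i$.
\end{proof}

Strands coloured $\one$ may be inserted or deleted freely. So the lemma also applies to spheres which $\Gamma$ crosses at most once. Its constant does not depend on whether the sphere separates, and this makes the next lemma local.

\begin{lem}\label{lem:handle}
Let $W^+$ be obtained from a 4-manifold $W$ by attaching a handle, and let $\Gamma^+\subset\partial W^+$ be a graph. Then $\tau_{W^+}(\Gamma^+)=\tau_W(\Gamma)$ for a linear combination $\Gamma$ of graphs in $\partial W$. It is obtained by changing $\Gamma^+$ near the handle, in a way that depends only on the part of $\Gamma^+$ near the handle.
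\end{lem}
\begin{proof}
Let $q$ be the index. By Novikov additivity, $\sigma(W^+)-\sigma(W)$ is the signature of the elementary cobordism from $\partial W$ to $\partial W^+$. This is $0$ for $q\ne2$, since the second homology of the cobordism then comes from $\partial W$.

If $q=0$, evaluate $\tau$ on the new $S^3$. If $q=1$, fuse the strands crossing the belt sphere and apply Lemma \ref{lem:cut} to that sphere.

If $q\ge2$, the belt sphere has dimension at most $1$, so we may push $\Gamma^+$ off the handle. For $q=4$, take $\Gamma=\DD\,\Gamma^+$, since $\tau(S^3,\emptyset)=\DD^{-1}$. For $q=3$, take $\Gamma=\DD^{-1}\Gamma^+$ and apply Lemma \ref{lem:cut} to the attaching sphere.

For $q=2$, take $\Gamma=\DD^{-1}\,\Gamma^+\cup L_\Omega$, where $L$ is the attaching circle. The change of signature depends only on $(\partial W,L)$. So to check this case we may assume that $W$ is a disjoint union of 4-balls with 2-handles attached, and then it is the definition of $\tau$.
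\end{proof}

\subsection{Defining $RT_{\CC,\DD}$}

Identify a word in $\XX$ with the tensor product of its letters, and put $V_\bi^\bj=\Hom_\CC(\bi,\bj)$. An element $f\in V(G)_\bi^\bj$ is then a linear combination of labellings of $\Gamma_G\subset H_G$. Define $\ol V(G)_\bi^\bj$ in the same way with all morphism spaces reversed. Its elements label the mirror image of $\Gamma_G$ in $-H_G$, with edges reversed.

Let $(M,n)\colon G\Rightarrow G'$ have integer weight. Any $f\in V(G)_\bi^\bj$ and $g\in\ol V(G')_\bi^\bj$ join up, through the tubes of $\ol M$, to a closed graph $f\cup g$. Put
\[
[M](f,g)=\kappa^n\,\tau(\ol M,f\cup g),\qquad \langle f,g\rangle_G=[\id_G](f,g).
\]

\begin{lem}\label{lem:pair}
The pairing $\langle\cdot,\cdot\rangle_G$ between $V(G)_\bi^\bj$ and $\ol V(G)_\bi^\bj$ is perfect.
\end{lem}
\begin{proof}
The manifold $\ol{\id_G}$ is the double of $H_G$. The meridian disc of each internal edge doubles to a sphere. Cutting along these spheres leaves one copy of $S^3$ for each box, and one for each \emph{bare} edge, meaning an edge that meets no box. For $f=\bigotimes f_b$ and $g=\bigotimes g_b$ with colourings $K$ and $K'$, Lemma \ref{lem:cut} gives
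\begin{equation}\label{eq:pair}
\langle f,g\rangle_G=\delta_{KK'}\,\DD^{-\chi(H_G)}\prod_{e\text{ internal}}d_{K(e)}^{-1}\prod_{e\text{ bare}}d_{K(e)}\prod_b\tr(g_bf_b).
\end{equation}
The trace pairings are perfect because $\CC$ is semisimple and all $d_i\ne0$.
\end{proof}

\begin{defn}
For $M\colon G\Rightarrow G'$, let $RT_{\CC,\DD}(M)\colon V(G)_\bi^\bj\to V(G')_\bi^\bj$ be the linear map such that, for all $f$ and $g$,
\begin{equation}\label{eq:def}
\langle RT_{\CC,\DD}(M)f,\,g\rangle_{G'}=[M](f,g).
\end{equation}
\end{defn}

\begin{rk}
Substituting \eqref{eq:pair} into \eqref{eq:def} gives the formula of \cite[\textsection3.2]{Lim26b}.
\end{rk}

\section{Functoriality of $RT_{\CC,\DD}$}\label{s:fun}

We abbreviate $RT_{\CC,\DD}$ to $RT$.

\subsection{Composition of 2-morphisms}

\begin{prop}\label{prop:vert}
$RT$ preserves vertical composition.
\end{prop}
\begin{proof}
Fix $(M,n)\colon G\Rightarrow G'$ and $f\in V(G)_\bi^\bj$. We shall find $f'\in V(G')_\bi^\bj$ such that
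\begin{equation}\label{eq:univ}
[M'\circ M](f,g)=[M'](f',g)\quad\text{for all }M'\colon G'\Rightarrow G''\text{ and all }g.
\end{equation}
Taking $M'=\id$ then shows that $f'=RT(M)f$, so \eqref{eq:univ} is the proposition.

Choose $W$ and $W'$ as in \eqref{eq:weight}. The left-hand side of \eqref{eq:univ} is $\tau_{W\cup W'}(f\cup g)$. Build $W$ from a collar $H_{G'}\times[0,1]$ by attaching handles. The same handles build $W\cup_{H_{G'}}W'$ from $W'$. Remove them in reverse order by Lemma \ref{lem:handle}. This gives
\[
\tau_{W\cup W'}(f\cup g)=\tau_{W'}(\Gamma\cup g),
\]
where $\Gamma$ is a linear combination of graphs in $H_{G'}$ that does not depend on $W'$ or $g$.

Now fuse $\Gamma$ across the meridian disc of each internal edge of $G'$. Then evaluate by $F$ what lies in each box and in each bare tube. These skein moves turn $\Gamma$ into the required element $f'$.
\end{proof}

\begin{prop}\label{prop:hor}
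$RT$ preserves horizontal composition and disjoint unions.
\end{prop}
\begin{proof}
Let $M_1\colon G_1\Rightarrow G_1'$ and $M_2\colon G_2\Rightarrow G_2'$ be glued along $m$ vertical annuli, where $m=0$ for a disjoint union. Each annulus, capped by the marked discs at its two ends, is a sphere in $\ol{M_2\star M_1}$. Cutting along these spheres and capping gives $\ol{M_1}\sqcup\ol{M_2}$.

Suppose that $f_1\otimes f_2$ and $g_1\otimes g_2$ have colours $\bj$ and $\bj'$ on the gluing discs. Lemma \ref{lem:cut} gives
\[
[M_2\star M_1](f_1\otimes f_2,\,g_1\otimes g_2)=\delta_{\bj\bj'}\Big(\prod_{s=1}^m\frac{\DD}{d_{j_s}}\Big)\,[M_1](f_1,g_1)\,[M_2](f_2,g_2).
\]
Apply the same formula to the identities of $G_1'$ and $G_2'$. It shows that the right-hand side equals $\langle RT(M_1)f_1\otimes RT(M_2)f_2,\ g_1\otimes g_2\rangle$, as required.
\end{proof}

\begin{thm}\label{thm:exist}
$RT_{\CC,\DD}$ is a representation of the signature bordism bicategory. On closed surfaces it is the Reshetikhin--Turaev TQFT.
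\end{thm}
\begin{proof}
Propositions \ref{prop:vert} and \ref{prop:hor} are (Z1) and (Z2). For an isomorphism of networks $\phi$ we have $[\phi](f,g)=\langle\phi(f),g\rangle$, which is (Z3).

Let $rt$ be the TQFT of \cite[Chapter IV]{Tur94} and let $G$ be closed. By construction, $rt(\Sigma_G)$ is spanned by graphs in $H_G$, and $rt$ evaluates closed weighted manifolds by $\kappa^n\tau$. So the natural map $V(G)\to rt(\Sigma_G)$ is surjective by fusion and injective by Lemma \ref{lem:pair}. Under this identification, $rt(M)$ satisfies \eqref{eq:def}.
\end{proof}

\subsection{Other weights and direct sums}

Let $r$ be a $t^{\mathrm{th}}$ root of the anomaly. For $u\in\ZZ$ and $n\equiv\mu(M)\pmod2$, put
\[
RT_{\CC,r}(M,n+2u/t)=r^u\,RT_{\CC,\DD}(M,n).
\]
This is well defined because $r^t=\kappa^2$. By Theorem \ref{thm:exist} it is a representation of $\BB^t$, and hence of $\BB^t_c$.

Next let $\CC=\bigoplus_{a\in A}\CC_a$ be a finite direct sum of modular tensor categories, with such roots $r=(r_a)$. We form the usual direct sum of theories (compare \cite{Saw95}). Put $\XX=\bigsqcup\XX_a$ and $V_\bi^\bj=\Hom_\CC(\bi,\bj)$. Then $V(G)$ is the direct sum, over locally constant maps $\alpha\colon H_G\to A$, of the spaces $\bigotimes_aV_{\CC_a}(\alpha^{-1}(a))$. For $M$ in $\BB^t_c$, put
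\[
RT_{\CC,r}(M)=\sum_{\beta\colon\ol M\to A}\ \bigotimes_{a}RT_{\CC_a,r_a}\big(M\cap\beta^{-1}(a)\big).
\]
Here $\beta$ is locally constant, and its term maps the summand $\beta|_{H_G}$ to the summand $\beta|_{H_{G'}}$. A locally constant map on a glued manifold is a pair of such maps which agree on the overlap. So (Z1)--(Z3) still hold.

Write $e_a\in\End(\one)$ for the projection onto the unit $\one_a$ of $\CC_a$.

\begin{lem}\label{lem:rtemb}
For an embedding $\iota\colon G\into B_{l,m}$, we have $RT_{\CC,r}(\iota)f=F(\iota(f))$. The ball $\emptyset\Rightarrow B_{0,0}$ of weight $2/t$ is sent to $\sum_ar_ae_a$.
\end{lem}
\begin{proof}
Here $\ol{M_\iota}=S^3$. Both sides of the formula vanish on labellings which involve two different summands. For a single summand,
\[
[\iota](f,g)=\DD^{-1}\tr\big(g\circ F(\iota(f))\big)=\langle F(\iota(f)),g\rangle .
\]
The second claim follows from the case $G=\emptyset$ by changing the weight.
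\end{proof}

\section{The classification of representations}\label{s:class}

Until \textsection\ref{ss:class}, we fix a representation $(\XX,V,Z)$ of $\BB^t_c$.

\subsection{The ribbon category of a representation}

\begin{constr}\label{con:cat}
Take the words in $\XX$ as objects and put $\Hom(\bi,\bj)=V_\bi^\bj$. The tensor product of words is concatenation. The rest of the structure is obtained by applying $Z$ to the following embeddings into a box.
\begin{center}
\begin{tabular}{ll}
composition & two boxes, one above the other, joined by vertical tubes\\
tensor product & two boxes side by side\\
identity & a row of vertical tubes\\
braiding & one row of tubes crossing another positively\\
twist & a row of tubes, given a positive full twist as a whole
\end{tabular}
\end{center}
In the last three cases the source has no boxes, and we take the image of $1\in k$.

Call an embedding into a box \emph{progressive} if it is built by stacking and juxtaposing upright boxes, vertical tubes, crossings and full twists. The negative crossing and twist are inverse to the positive ones, by isotopy. By (Z1)--(Z3) and induction, a progressive embedding acts by the corresponding expression in the operations above.

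Each axiom of a strict balanced monoidal category equates two such expressions, and the two embeddings are isotopic. For associativity, unitality and interchange the isotopy is planar. The hexagon and balancing axioms are identities of framed braids. For naturality of the braiding, slide a box through a crossing. For naturality of the twist, rotate a box once about the vertical axis.

We thus have a balanced monoidal linear category. Let $\CC_Z$ be its Cauchy completion.
\end{constr}

\begin{prop}\label{prop:ribbon}
$\CC_Z$ is a semisimple ribbon category whose simple objects are the letters in $\XX$. It is a finite direct sum $\bigoplus_a\CC_a$ of ribbon categories with simple units.
\end{prop}
\begin{proof}
\emph{Semisimplicity.} The embedding $I_1\into B_{1,1}$ is invertible, so $\Hom(i,j)=\delta_{ij}\,k\cdot\id_i$ for letters $i,j$. The embedding $B_{1,m}\circ B_{m,1}\into B_{m,m}$ is also invertible. So the identity of any word is a sum of morphisms that factor through letters. Hence every object is a direct sum of letters.

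\emph{Duals.} Consider the zigzag $N=(B_{2,0}\sqcup I_1)\circ(I_1\sqcup B_{0,2})$. Its planar embedding $\phi\colon N\into I_1$ is invertible. So for each $i$ we have an isomorphism
\[
Z(\phi)\colon\bigoplus_j\Hom(\one,j\otimes i)\otimes\Hom(i\otimes j,\one)\longrightarrow k .
\]
Exactly one summand, say $j=i^*$, is non-zero. It contains a pure tensor such that
\begin{equation}\label{eq:zig}
Z(\phi)(\coev_i\otimes\ev_i)=1 .
\end{equation}
Composing with $I_1\into B_{1,1}$ gives $(\ev_i\otimes\id)(\id\otimes\coev_i)=\id_i$. The other zigzag composite is an endomorphism $x$ of $i^*$, hence a scalar. The first identity implies $\ev_i\circ(\id_i\otimes x)=\ev_i$, so $x=1$. Thus each simple object has a dual on one side, and the braiding supplies the other.

\emph{Twists.} The box $B_{2,0}$ is a bent tube, and a full twist slides along it from one leg to the other. So $\ev_i\circ(\theta_i\otimes\id)=\ev_i\circ(\id\otimes\theta_{i^*})$. This is the ribbon condition for simple objects, and it follows for their direct sums.

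\emph{Summands.} The algebra $\End(\one)$ is commutative and semisimple, with minimal idempotents $e_a$. Naturality of the braiding gives $e_a\otimes\id_X=\id_X\otimes e_a$. Let $\CC_a$ consist of the objects on which $e_a$ acts as the identity.
\end{proof}

\begin{prop}\label{prop:eval}
For every embedding $\iota\colon G\into B_{l,m}$ we have $Z(\iota)f=F(\iota(f))$, where $F$ is taken in $\CC_Z$.
\end{prop}
\begin{proof}
For progressive embeddings this holds by Construction \ref{con:cat}. In general, choose a generic diagram for $\iota(\Gamma_G)$ with upright coupons. Each edge starts and ends travelling upwards. So its extrema come in consecutive pairs, each a maximum followed by a minimum. An extremum can be turned over at the cost of a crossing and a full twist. We may therefore assume that all extrema are traversed from left to right.

Put a box $B_{2,0}$ at each maximum and a box $B_{0,2}$ at each minimum. The result is a progressive embedding $\iota'$ of a network $G'$, which is obtained from $G$ by inserting copies of $N$ into edges. Up to isotopy, $\iota'=\iota\circ\psi$, where $\psi\colon G'\into G$ applies $\phi$ to each copy of $N$.

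Define $f'$ from $f$ by labelling each copy of $N$ on an edge of colour $i$ with $\coev_i\otimes\ev_i$. Then $Z(\psi)f'=f$, by \eqref{eq:zig} and (Z2). Hence
\[
Z(\iota)f=Z(\iota')f'=F(\iota'(f'))=F(\iota(f)),
\]
where the last equality is the zigzag identity in $\CC_Z$.
\end{proof}

\subsection{Surgery and modularity}

On closed networks, $Z$ is an ordinary symmetric monoidal functor to vector spaces. So it sends any cylinder with both ends incoming to a perfect pairing, and it preserves partial traces.

Put $B=B_{0,0}$, so that $V(B)=\End(\one)=\bigoplus_ake_a$. The 3-ball with weight $n$ gives 2-morphisms
\[
\nu_n\colon\emptyset\Rightarrow B\quad(n\in\tfrac2t\ZZ),\qquad\qquad \varepsilon_n\colon B\Rightarrow\emptyset\quad(n\in1+\tfrac2t\ZZ).
\]
Define $z=\sum_ar_ae_a$ to be the vector $Z(\nu_{2/t})$. Filling one input of the multiplication $B\sqcup B\into B$ with $\nu_n$ gives the cylinder on $B$ with weight $n$. It follows that $z$ is invertible, and that for $u\in\ZZ$,
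\begin{equation}\label{eq:shift}
Z(\nu_{2u/t})=z^u,\qquad Z(\varepsilon_{n+2u/t})(x)=Z(\varepsilon_n)(z^ux).
\end{equation}

Put $T=B_{2,0}\circ B_{0,2}$, so that $H_T$ is a solid torus with framed core $\Gamma_T$. The space $V(T)$ has a basis $\{[j]\}_{j\in\XX}$, where $[j]$ is the core coloured by $j$. Let $U\colon\emptyset\Rightarrow T$ be the solid torus in which the framing longitude bounds a disc. Then $\ol U=S^3$ and $\mu(U)=3$, and we give $U$ the weight $-1$. Composing an embedded copy of $T$ with $U$ performs surgery on it.

\begin{lem}\label{lem:surg}
Every connected 2-morphism $M\colon G\Rightarrow\emptyset$ has the form
\[
M=\varepsilon_n\circ\iota\circ(\id_G\sqcup\, U^{\sqcup s})
\]
for some embedding $\iota\colon G\sqcup T^{\sqcup s}\into B$ and some $n$.
\end{lem}
\begin{proof}
Present $\ol M$ by surgery on a framed link $L\subset S^3$. By general position, $H_G$ misses the surgery tori and so lies in $S^3\setminus L$. Deleting a small ball away from $H_G$ and $L$ gives $\iota$, and $\varepsilon_n$ puts that ball back. Choose $n$ so that the weights agree.
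\end{proof}

Write $S^a$, $D_a$ and $p^a_\pm$ for the constants of $\CC_a$, and $\XX_a$ for its simple objects.

\begin{prop}\label{prop:mod}
Each $\CC_a$ is modular, with anomaly $r_a^t$. Moreover, $Z(U)$ and all the maps $Z(\varepsilon_n)$ are determined by $\CC_Z$ and $z$.
\end{prop}
\begin{proof}
We apply Proposition \ref{prop:eval} to four pictures. Write $Z(U)=\sum_j\omega_j[j]$.

\emph{The Hopf link.} Embed $T\sqcup T$ in $B$ as the $0$-framed Hopf link and compose with $\varepsilon_1$. The resulting manifold is a thickened torus, so it gives a perfect pairing on $V(T)$. The matrix of this pairing is block diagonal, with blocks $Z(\varepsilon_1)(e_a)\,S^a$. So every $S^a$ is invertible.

\emph{A meridian.} Embed $I_1\sqcup T$ in $B_{1,1}$, with $T$ a $0$-framed meridian of the vertical tube, and compose with $U$. In the resulting bordism, the waist of the tube bounds a disc. We may attach a 2-handle along this disc first, so the 2-morphism factors through the network $B_{0,1}\circ B_{1,0}$.

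For $i\in\XX_a\setminus\{\one_a\}$, the $(i,i)$ entry of that network is $\Hom(i,\one)\otimes\Hom(\one,i)=0$. Therefore
\[
\sum_{j\in\XX_a}S^a_{ij}\,\omega_j=0\qquad\text{for all }i\in\XX_a\setminus\{\one_a\}.
\]
Since $S^a$ is invertible, these equations define a line. By killing, the line contains $(d_j)$. So there are scalars $\lambda_a$ with $\omega_j=\lambda_ad_j$ for $j\in\XX_a$.

\emph{The $\pm1$-framed unknots.} Embed $T$ in $B$ as such an unknot and compose with $U$. The resulting manifold is a ball. Gluing two 4-balls along $H_T$ gives the trace of the unknot, so the correction in \eqref{eq:weight} is $\pm1$. The two composites are therefore $\nu_0$ and $\nu_{-2}$. By \eqref{eq:shift},
\[
\lambda_a\,p_+^a=1,\qquad\lambda_a\,p_-^a=r_a^{-t}.
\]
This determines $Z(U)$ and shows that $r_a^t=p^a_+/p^a_-$.

\emph{The $0$-framed unknot.} Take the partial trace of the multiplication $B\sqcup B\into B$. This is a 2-morphism $B\Rightarrow\emptyset$. Its image under $Z$ sends $x$ to the trace of multiplication by $x$ on $V(B)$, and so sends each $e_a$ to $1$.

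The underlying manifold is $S^1\times S^2$ minus a ball. So it has the form in Lemma \ref{lem:surg}, with a single $0$-framed unknot and a weight $n_0$ independent of $Z$. Hence
\[
\lambda_aD_a\,Z(\varepsilon_{n_0})(e_a)=1 .
\]
This determines $Z(\varepsilon_{n_0})$, and \eqref{eq:shift} gives the other weights.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Let $Z,Z'$ be representations of $\BB^t_c$ with the same $(\XX,V)$. Suppose they give the same ribbon structure in Construction \ref{con:cat} and the same element $z$. Then $Z=Z'$.
\end{prop}
\begin{proof}
By Propositions \ref{prop:eval} and \ref{prop:mod}, the two agree on embeddings into $B$, on $U$ and on each $\varepsilon_n$. By Lemma \ref{lem:surg} they agree on connected 2-morphisms with target $\emptyset$. By (Z2) and (Z3) they agree on all 2-morphisms with target $\emptyset$.

Next let $M\colon G\Rightarrow G'$ with $G,G'$ closed. An orientation-reversing diffeomorphism of $\Sigma_{G'}$ gives a cylinder $E\colon G'\sqcup G'\Rightarrow\emptyset$. The two representations agree on $E$ and on $E\circ(M\sqcup\id_{G'})$. Since $Z(E)$ is a perfect pairing, $Z(M)=Z'(M)$.

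Finally let $G,G'\colon l\to m$ be arbitrary, and fix $\bi,\bj$ with $V(G)_\bi^\bj\ne0$. Let $G^\dagger\colon m\to l$ be $G$ reflected upside down. Then $V(G^\dagger)_\bj^\bi\ne0$, because $\Hom(X,Y)$ and $\Hom(Y,X)$ have equal dimension in $\CC_Z$.

Close up $G^\dagger\circ G$ and $G^\dagger\circ G'$ as one closes a braid, using one $B_{0,2}$ and one $B_{2,0}$ for each of the $l$ strands. Extending $M$ by identities gives a 2-morphism between closed networks, on which $Z$ and $Z'$ agree. By (Z2), its image under $Z$ has a diagonal block $Z(M)_\bi^\bj\otimes\id_P$, where
\[
P=V(G^\dagger)_\bj^\bi\otimes\bigotimes_{s=1}^l\big(\Hom(\one,i_s\otimes i_s^*)\otimes\Hom(i_s\otimes i_s^*,\one)\big)\ne0 .
\]
The same holds for $Z'$. Hence $Z(M)_\bi^\bj=Z'(M)_\bi^\bj$.
\end{proof}

\subsection{The classification theorems}\label{ss:class}

\begin{thm}\label{thm:comp}
The assignments $(\CC,r)\mapsto RT_{\CC,r}$ and $Z\mapsto(\CC_Z,(r_a))$ are mutually inverse on equivalence classes. They identify representations of $\BB^t_c$ with finite direct sums of modular tensor categories, equipped with a $t^{\mathrm{th}}$ root of the anomaly of each summand. The theory $RT_{\CC,r}$ does not depend on the square roots $\DD$.
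\end{thm}
\begin{proof}
The second assignment lands in the stated set by Propositions \ref{prop:ribbon} and \ref{prop:mod}. Both assignments respect equivalence. Indeed, a ribbon equivalence preserves $F$ and hence \eqref{eq:def}, while an isomorphism of representations preserves Construction \ref{con:cat} and $z$.

By Lemma \ref{lem:rtemb}, the representation $RT_{\CC,r}$ gives back the ribbon structure of $\CC$ and the roots $r_a$, for any choice of square roots. Proposition \ref{prop:unique} therefore shows that this choice is irrelevant.

Conversely, given $Z$, form $RT_{\CC_Z,(r_a)}$ using the letters as representatives of the simple objects. It has the same $(\XX,V)$ as $Z$. By Lemma \ref{lem:rtemb} it also has the same ribbon structure and the same $z$. So it equals $Z$, by Proposition \ref{prop:unique}.
\end{proof}

\begin{thm}\label{thm:global}
The construction $RT$ identifies representations of $\BB^t$, up to equivalence, with pairs $(\CC,r)$, where $r\in k^\times$ and $\CC$ is a finite direct sum of modular tensor categories of anomaly $r^t$. It identifies representations of $\Bord{or}$ with the sums of anomaly $1$.
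\end{thm}
\begin{proof}
Let $Z$ be a representation of $\BB^t$, and let $r\in k^\times$ be its value on the empty 3-manifold of weight $2/t$. Every non-empty 2-morphism lifts to $\BB^t_c$. So $Z$ is determined by $r$ and its pullback to $\BB^t_c$. For the same reason, two representations with equal $r$ are isomorphic exactly when their pullbacks are. In $\BB^t$ we have $\nu_{2/t}=\nu_0\sqcup(\emptyset,2/t)$, so the pullback has $r_a=r$ for all $a$.

Conversely, if all $r_a$ equal $r$, then $RT_{\CC,(r_a)}$ depends only on the total weight. It therefore descends to $\BB^t$, with $(\emptyset,2u/t)$ acting by $r^u$. The first claim now follows from Theorem \ref{thm:comp}.

A representation of $\Bord{or}$ is a representation of $\BB^1$ which ignores weights, that is, one with $r=1$. This gives the second claim, and completes the proof of Theorem \ref{B}.
\end{proof}

\end{document}
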